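\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Real}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Sa}{{\mathfrak S_1}}
\newcommand{\Sh}{{\mathfrak S_2}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Fractional Sturm-Liouville problems with rough coefficients]
{Sharp asymptotics in fractional Sturm-Liouville problems with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Second order spectral asymptotics in fractional Sturm-Liouville problems have so far
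been available only when the leading coefficient and the weight are constant. We obtain
them for the general regular problem with Riemann-Liouville derivatives and find how
much smoothness they require. For coefficients with a derivative in $L_r$, $r>1$, explicit
formulas approximate all large eigenvalues and, uniformly, their eigenfunctions. For
continuous coefficients of zero quadratic variation, which may be nowhere differentiable,
the formulas remain valid in $L_2$ outside a set of indices of density zero. This threshold
is sharp: they fail for a generic weight of H\"older class $1/2$. The proof reduces the
nonlocal problem, up to a trace class error, to a Dirac system.
\end{abstract}

\maketitle

\section{Introduction}

Compositions of left and right fractional derivatives lead to self-adjoint boundary value
problems, which are the natural fractional counterparts of the Sturm-Liouville problem.
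They also arise as eigenproblems for covariance operators of Gaussian processes. Their
qualitative theory and numerical analysis have been developed for variable coefficients,
see e.g. \cite{KA13}, \cite{KOM14}, \cite{KCB18}. The asymptotic theory is far less general.

The leading term of the eigenvalues is accessible through the theory of weakly polar
integral operators \cite{BS70}. To locate an individual eigenvalue and to approximate its
eigenfunction one needs the second term. It was found by Kwa\'snicki \cite{Kw12} for the
fractional Laplacian, and by Chigansky and Kleptsyna for the fractional Brownian motion
\cite{CK18} and for the Riemann-Liouville derivatives \cite{CK21}. Subsequent work covers
general boundary conditions and lower order perturbations \cite{N19}, higher orders
\cite{CKNR26} and a further term of the expansion \cite{Z26}. All these results rest on
Wiener-Hopf factorization or the equivalent Hilbert boundary value problem, and so they
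require the leading coefficient and the weight to be constant.

In the classical theory this restriction is removed by Liouville's substitution, which has
an analogue for smooth pseudodifferential operators on the circle \cite{R78}. It costs about
one derivative of the coefficients, see \cite{AHM05}, and H\"older continuous weights can
trap infinitely many eigenfunctions near a point \cite{CZ02}. In the fractional setting
there are additional obstacles: the derivatives are not preserved by changes of variables,
and the eigenfunctions are singular at the endpoints.

In this paper we construct a fractional Liouville transformation and use it to derive sharp
asymptotics for variable coefficients. It turns out that half a derivative is enough for
almost all eigenpairs, and that this cannot be improved. To our knowledge this is new even
for the classical equation.

We consider the regular problem
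\begin{equation}\label{P}\tag{P}
\begin{aligned}
& D^\alpha_{1-}\big(p\, D^\alpha_{0+} f\big)(x)+q(x)f(x)=\lambda w(x) f(x),\quad x\in(0,1),\\
& f(0)=f(1)=0,
\end{aligned}
\end{equation}
where $\alpha\in(\frac12,1]$, the functions $p$ and $w$ are continuous and positive on
$[0,1]$, and $q$ is real and integrable. For $\alpha<1$,
$$
D^\alpha_{0+}f(x)=\frac1{\Gamma(1-\alpha)}\frac d{dx}\int_0^x\frac{f(t)\,dt}{(x-t)^{\alpha}},
\qquad
D^\alpha_{1-}f(x)=\frac{-1}{\Gamma(1-\alpha)}\frac d{dx}\int_x^1\frac{f(t)\,dt}{(t-x)^{\alpha}},
$$
and for $\alpha=1$ these operators are $\pm d/dx$, see \cite{SKM93}. The problem is
understood in the weak sense: $f$ belongs to the Sobolev space $H^\alpha_0(0,1)$ and
$$
\int_0^1\big(p\,D^\alpha_{0+}f\,D^\alpha_{0+}g+qfg\big)dx=\lambda\int_0^1 wfg\,dx,
\qquad g\in H_0^\alpha(0,1).
$$
Since $\|D^\alpha_{0+}f\|_{L_2}$ is an equivalent norm on this space \cite{GLY15}, the
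spectrum is discrete. We denote the eigenvalues by $\lambda_1\le\lambda_2\le\dots$ and let
$f_n$ be real eigenfunctions, orthonormal in $L_2(w\,dx)$. The frequencies
$\rho_n=\lambda_n^{1/(2\alpha)}$ are defined for all large $n$.

\section{Main result}

Our starting point is the case $p=w=1$, $q=0$, whose frequencies and eigenfunctions will be
denoted by $\rho_n^0$ and $f_n^0$. Put
$$
\nu_n=\pi n+c,\qquad c=\frac\pi2\Big(1-\frac1\alpha\Big),\qquad \theta=\frac\pi4(1-\alpha).
$$
Theorem 2.1 in \cite{CK21} asserts that
\begin{equation}\label{CK}
\rho_n^0=\nu_n+O(n^{-1}),\qquad \|f_n^0-F_n\|_\infty=O(n^{-1}),
\end{equation}
where
$$
F_n(x)=\sqrt2\sin(\nu_nx+\theta)+\int_0^\infty\Upsilon_0(t)e^{-\nu_ntx}dt
+(-1)^n\int_0^\infty\Upsilon_1(t)e^{-\nu_nt(1-x)}dt .
$$
In \cite{CK21} this expression is written with $\rho_n^0$ in place of $\nu_n$, which changes
it by $O(n^{-1})$. The functions $\Upsilon_j$ are given there explicitly. We will only use the
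bound $|\Upsilon_j(t)|\le C(1+t)^{-2\alpha}$, which is read off from their formulas. For
$\alpha=1$, \eqref{CK} is elementary with $\Upsilon_j=0$.

For general coefficients define
$$
T=\int_0^1\Big(\frac wp\Big)^{\frac1{2\alpha}}dy,\qquad
\psi(x)=\frac1T\int_0^x\Big(\frac wp\Big)^{\frac1{2\alpha}}dy,\qquad
\wt f_n(x)=\sqrt{\frac{\psi'(x)}{w(x)}}\;F_n\big(\psi(x)\big).
$$
We say that $p$ and $w$ have {\em zero quadratic variation} if
\begin{equation}\label{QV}
\int_0^{1-h}\Big(|p(x+h)-p(x)|^2+|w(x+h)-w(x)|^2\Big)dx=o(h),\qquad h\to0+ .
\end{equation}
Let $\mathcal W_\eta$ be the set of weights with $|\log w|\le1$ and
$|\log w(x)-\log w(y)|\le|x-y|^\eta$. It is complete in the uniform metric, and a property
is called generic if it holds on a dense $G_\delta$ subset.

\begin{theorem}\label{thm}
Let $(\lambda_n,f_n)$ be the solutions to \eqref{P}, with the signs of $f_n$ suitably chosen.

\medskip\noindent
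{\rm(a)} If $p$ and $w$ have zero quadratic variation, then
\begin{equation}\label{main}
T\rho_n=\pi n+\frac\pi2\Big(1-\frac1\alpha\Big)+o(1)
\qquad\text{and}\qquad \|f_n-\wt f_n\|_{L_2}\to0
\end{equation}
as $n\to\infty$ along a set of integers of density one.

\medskip\noindent
{\rm(b)} If $p,w\in W^{1,r}(0,1)$ for some $r>1$, then \eqref{main} holds along all integers,
and moreover $\|f_n-\wt f_n\|_\infty\to0$.

\medskip\noindent
{\rm(c)} Let $p=1$ and $q=0$. For a generic $w\in\mathcal W_{1/2}$ the sequence
$T\rho_n-\pi n$ is unbounded on every set of density one. For each $\eta\in(\frac12,1)$ and a
generic $w\in\mathcal W_\eta$, the sequence $T\rho_n-\nu_n$ does not converge to zero.
\end{theorem}

Let us discuss the scope of this statement.

\medskip
a) Condition \eqref{QV} holds for H\"older functions with any exponent above $\frac12$, for
continuous functions in $H^{1/2}$, and for continuous functions of bounded variation. Thus the
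logarithms of the coefficients can be Cantor staircases or paths of a fractional Brownian
motion with Hurst index above $\frac12$. Weights in $\mathcal W_{1/2}$ satisfy \eqref{QV} with
$O(h)$ in place of $o(h)$. Hence (c) shows both that the threshold in (a) is exact and that
the exceptional set cannot be dispensed with. We do not claim that \eqref{QV} is necessary for
each individual pair $p,w$. It is not, for example, when $\alpha=1$ and $pw=1$.

\medskip
b) The theorem is deduced from a normal form. On each dyadic block of indices, \eqref{P} is
equivalent, up to a small trace class error, to a Dirac system, see \eqref{gamma} and
\eqref{R1}. Its potential is essentially the derivative, in the variable $\psi$, of
$$
\log w-e^{i\pi\alpha}\log p .
$$
For $\alpha=1$ this is the logarithm of $pw$, the combination familiar from the impedance
form of the classical equation. For $\alpha<1$ it is complex.

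\medskip
c) If $q=0$, the Green function of \eqref{P} is the covariance of the Volterra process
$\Gamma(\alpha)^{-1}\int_0^x(x-y)^{\alpha-1}p(y)^{-1/2}dB_y$, driven by a Brownian motion
and conditioned to vanish at $x=1$. The theorem describes its Karhunen-Lo\`eve expansion in
$L_2(w\,dx)$.

\medskip
d) The method transfers asymptotics from constant to variable coefficients, and is not tied
to problem \eqref{P}. In particular, the assertions about the eigenvalues remain true for the
weighted fractional Laplacian, $(-\Delta)^\alpha f+qf=\lambda wf$ in $(0,1)$ with $f=0$
outside, when $c$ is replaced by $-\frac\pi2(1-\alpha)$. This is shown in Subsection
\ref{sec-lap}.

\section{Proof of Theorem \ref{thm}}

Besides \eqref{CK}, the proof borrows two ideas. The first is the removal of nonresonant
terms by a conjugation, as in \cite{R78}. The second is due to Deift and Killip \cite{DK99}:
a trace formula controls the effect of a square integrable potential at most energies, though
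not at each one. For Dirac systems this formula is the classical nonlinear Plancherel
identity, see \cite{D06}, and \cite{BD} for the related theory of strings. The new element is
the reduction, which makes these tools applicable to a nonlocal operator with
nondifferentiable coefficients.

\subsection{Conventions and notations}

Multiplying $w$ by a constant, we can assume $T=1$. We write $D^\alpha$ for $D^\alpha_{0+}$.
Unless stated otherwise, constants depend only on $\alpha$ and on a bound for
$\|\log p\|_\infty+\|\log w\|_\infty+\|q\|_{L_1}$. We fix a large integer $N$, study the
eigenpairs with $N\le n\le2N$, and put
$$
J=(0,N),\qquad \cN=\{n: N/2\le n\le 3N\},\qquad k_n=\nu_n/N ,
$$
so that $k_n\in[1,10]$ for $n\in\cN$. Norms in $L_r(J)$ and $\ell_r$ are denoted by
$\|\cdot\|_r$, and $(u,v)=\int_Juv$. The trace and Hilbert-Schmidt classes are $\Sa$ and $\Sh$.

\subsubsection{The small parameter}
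Extend $p$ and $w$ to even $2$-periodic functions, and $\psi$ by its defining formula. Let
$$
\Phi(s)=N\psi^{-1}(s/N),\quad P=\log p(\Phi/N),\quad W=\log w(\Phi/N),\quad
L=\frac{P-W}{2\alpha}=\log\Phi' .
$$
The last three functions are even and $2N$-periodic. Their roughness is measured by
$$
Z(s)^2=\int_\Real\frac{|P(s+t)-P(s)|^2+|W(s+t)-W(s)|^2}{(1+|t|)^{\alpha+3/2}}\,dt .
$$
Throughout, $\delta$ is a sufficiently small number such that
\begin{equation}\label{delta}
\delta\ge\|Z\|_2+\|Z\|_\infty+N^{1/2-\alpha}.
\end{equation}
Under \eqref{QV} one can take $\delta\to0$ as $N\to\infty$. Indeed, $\|Z\|_\infty\to0$ by
uniform continuity. Let $Q(h)$ be the integral in \eqref{QV}, taken over $(0,1)$ for the
extended functions. It is bounded, and $Q(h)=o(|h|)$ by \eqref{QV} and continuity. Since
$\Phi$ is bi-Lipschitz,
$$
\|Z\|_2^2\le C\int_\Real NQ(t/N)(1+|t|)^{-\alpha-3/2}dt\to0
$$
by dominated convergence, as $\alpha>\frac12$. In case (b) the coefficients are H\"older
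continuous and $Q(h)=O(|h|^{2-1/r})$, so $\delta$ can be taken to decay as a power of $N$.

\subsubsection{Matrices}
For a matrix $R=(R_{mn})_{m,n\in\cN}$ let $\|R\|_*$ be the infimum of
$\max_m\|x_m\|\max_n\|y_n\|$ over all representations $R_{mn}=\langle x_m,y_n\rangle$ in a
Hilbert space. This is the Schur multiplier norm, see \cite[Ch.~5]{Pi01}. It is
submultiplicative for entrywise products, and
$$
\max_{m,n}|R_{mn}|\le\|R\|_*\le\max_n\Big(\sum_m|R_{mn}|^2\Big)^{1/2},\qquad
\|R\|_\Sa\le CN\|R\|_* .
$$
If $R_{mn}=\int x_my_n\,d\mu$ with uniformly bounded functions $x_m,y_n$, then $\|R\|_*$ is at
most $C$ times the total variation of $\mu$. In particular $\|F(k_m,k_n)\|_*\le C_F$ for any
smooth $F$ on $[1,10]^2$, by Fourier expansion.

We call $R$ {\em negligible} if $\|R\|_*\le C\delta$. We call it {\em removable} if
$R_{mn}=(k_m-k_n)S_{mn}$, where the rows and columns of $S$ have $\ell_2$-norms at most
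$C\delta\sqrt N$. We write $R\simeq R'$ if $R-R'$ is negligible, and $R\approx R'$ if it is the
sum of a negligible and a removable matrix. Both relations survive multiplication by smooth
factors $F(k_m,k_n)$. Since $k_m-k_n=\pi(m-n)/N$, Bessel's inequality gives
\begin{equation}\label{bessel}
(k_m-k_n)\int_Jh(s)e^{\pm i(k_m-k_n)s}ds\approx0\qquad\text{if }\|h\|_2\le C\delta .
\end{equation}

\subsubsection{Operators}
An operator $K$ in a Hilbert space with an orthonormal basis $(e_n)$ is {\em small} if
$$
\|K\|\le C\delta,\qquad \|Ke_n\|+\|K^*e_n\|\le C\delta N^{-1/2},\quad n\in\cN .
$$
Multiplication by a bounded diagonal operator preserves smallness. A {\em quadratic term} is
a product $K'RK''$ with small $K',K''$ and $\|R\|\le C$. Any quadratic term is small, and $N$
times its matrix is negligible, directly by the definitions.

\subsection{Outline of the argument}

We apply Liouville's substitution with the coefficients smoothed on the scale of one
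wavelength. The result differs from the constant coefficient problem by a small operator
(Lemma \ref{lem-L}). Its matrix in the unperturbed eigenbasis splits into three parts
(Lemma \ref{lem-M}). The boundary layers and the nonlinear terms are negligible. The
interaction of waves travelling in the same direction is removable, and is eliminated by a
unitary conjugation (Lemma \ref{lem-NF}). The interaction of opposite waves is a Hankel matrix.

A diagonal matrix with entries $\pi n$ plus a Hankel matrix is a Dirac operator. It moves few
of the eigenpairs appreciably (Lemma \ref{lem-D}), and so does the negligible part, because
its trace norm is small (Lemma \ref{lem-C}).

\subsection{The Liouville transformation}

Fix an even Schwartz function $\chi\ge0$ with unit integral and with Fourier transform
supported in $[-\frac12,\frac12]$. Write $\wt W=W*\chi$ and $W_1=W-\wt W$, and similarly for
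$P$ and $L$. The function $\chi_1(t)=1_{\{t>0\}}-\int_{-\infty}^t\chi$ is odd and rapidly
decreasing, and $W_1=(W*\chi_1)'$. Define
$$
\phi=\Phi*\chi,\qquad\Lambda=\log\phi',\qquad\beta=\tfrac12(\wt L-\wt W),\qquad
M=e^{\beta-\Lambda},\qquad \zeta(s)=\Phi^{-1}(\phi(s))-s .
$$
By symmetry $\phi(0)=0$ and $\phi(N)=N$, so $\phi$ and $s+\zeta(s)$ are diffeomorphisms of $J$.
Their derivatives are bounded above and below.

For any rapidly decreasing $h$ we have $\int|h(t)|\,|W(s+t)-W(s)|^jdt\le C_hZ(s)^j$, $j=1,2$.
Therefore
\begin{equation}\label{est1}
|W_1|+|\wt W'|+|W*\chi_1|\le CZ,
\end{equation}
and the same holds for $P$ and $L$. Furthermore, with $Z_*(s)=Z(s)+Z(s+\zeta(s))$,
\begin{equation}\label{est2}
|\Lambda-\wt L|+|\Lambda'-\wt L'|\le CZ^2,\qquad|\zeta|+|\zeta'|\le CZ_*,\qquad
\|Z_*\|_2+\|Z_*\|_\infty\le C\delta .
\end{equation}
The first bound follows by expanding $e^L$ to the first order around $L(s)$ in
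$\phi'=e^L*\chi$ and $\phi''=e^L*\chi'$. The second follows from the identities
$$
\phi(s)-\Phi(s)=\int\chi(t)\big(\Phi(s+t)-\Phi(s)-t\Phi'(s)\big)dt,\qquad
1+\zeta'=e^{\Lambda(s)-L(s+\zeta)} .
$$

\begin{lemma}\label{lem-L}
The substitution $f(\phi(s)/N)=M(s)u(s)$ transforms \eqref{P} into the problem
$\fa(u,v)=N^{-2\alpha}\lambda\,\fb(u,v)$ on $H_0^\alpha(J)$, where
$$
\fa(u,v)=\big(\hat p\,(D^\alpha u+\cK u),\,D^\alpha v+\cK v\big)+(\hat qu,v),
\qquad\fb(u,v)=(\hat wu,v).
$$
Here $\|\hat q\|_1\le C\delta$,
\begin{equation}\label{hat}
\hat p-1=P_1(s+\zeta)+O(Z_*^2),\qquad\hat w-1=W_1(s+\zeta)+O(Z_*^2),
\end{equation}
and the operators $\hat p-1$, $\hat w-1$, $\cK$, $\cK^*$ map $L_2(J)+L_\infty(J)$ into $L_2(J)$
with norms at most $C\delta$.
\end{lemma}

\begin{proof}
Let $g(y)=f(y/N)$. By density we can take $u\in C_c^\infty(J)$. For $\alpha<1$ Marchaud's
formula \cite{SKM93} reads
$$
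D^\alpha g(y)=\frac1{\Gamma(-\alpha)}\lim_{\epsilon\to0}
\Big(\int_0^{y-\epsilon}\frac{g(y')\,dy'}{(y-y')^{1+\alpha}}-\frac{g(y)}{\alpha\epsilon^\alpha}\Big).
$$
Substitute $y=\phi(s)$ and $y'=\phi(s')$, and write $t=s-s'$ from now on. Changing $\epsilon$
by $O(\epsilon^2)$ does not affect the limit. We get
$(D^\alpha g)\circ\phi=M(\phi')^{-\alpha}(D^\alpha u+\cK u)$, where
\begin{equation}\label{K}
\begin{gathered}
\cK u(s)=\frac1{\Gamma(-\alpha)}\int_0^s\frac{\kappa(s,s')}{t^{1+\alpha}}u(s')\,ds',\\
1+\kappa=e^{\beta(s')-\beta(s)}\mathcal E^{-1-\alpha},\qquad
\mathcal E=\frac1t\int_{s'}^se^{\Lambda(y)-\Lambda(s)}dy .
\end{gathered}
\end{equation}
For $\alpha=1$ the same identity holds with $\cK u=(\beta'-\Lambda')u$. This gives the stated
forms with $\hat q=N^{-2\alpha}q(\phi/N)M^2\phi'$ and
$$
\log\hat w=W(s+\zeta)-\wt W-(\Lambda-\wt L),\qquad
\log\hat p=P(s+\zeta)-\wt P-(1+2\alpha)(\Lambda-\wt L).
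$$
Thus $\|\hat q\|_1\le CN^{1-2\alpha}$, and \eqref{hat} follows from \eqref{est1}-\eqref{est2}.

It remains to estimate $\cK$ for $\alpha<1$. We have $|\kappa|\le C\Omega$, where
$$
\Omega^2=|\beta(s)-\beta(s')|^2+|\Lambda(s)-\Lambda(s')|^2
+\frac1t\int_{s'}^s|\Lambda(y)-\Lambda(s)|^2dy .
$$
This function is bounded and, up to a bounded factor, symmetric in $s$ and $s'$. Let $x$ be
either of these two points, kept fixed as $t$ varies. By Jensen's inequality,
$$
|\Lambda(y)-L(x)|^2\le C\int\chi(y-y')|L(y')-L(x)|^2dy',
$$
and a similar bound holds for $\beta$. Integrate it against $(1+|y-x|)^{-\alpha-3/2}dy$, and
note that $|\beta'|+|\Lambda'|\le CZ(x)$ within distance $2$ of $x$. This yields
\begin{equation}\label{Om}
\Omega\le CtZ(x)\ \text{ for } t\le2,\qquad
\int_1^\infty\frac{\Omega^2\,dt}{t^{\alpha+3/2}}\le CZ(x)^2,\qquad
\int_0^\infty\frac{\Omega\,dt}{t^{1+\alpha}}\le CZ(x),
\end{equation}
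where the last bound follows from the first two by the Cauchy-Schwarz inequality. It gives the
estimates of $\cK$ and $\cK^*$ on $L_\infty$ directly, and on $L_2$ by the Schur test.
\end{proof}

\subsection{The matrix of the perturbation}

Let $\fa_0(u,v)=(D^\alpha u,D^\alpha v)$ and $\fb_0(u,v)=(u,v)$. The eigenfunctions of this pair
of forms are $u_n(s)=f_n^0(s/N)$. They are uniformly bounded by \eqref{CK}, and
$\|u_n\|_2^2=N$. Put
$$
\varphi_n(s)=\sqrt2\sin(k_ns+\theta),\qquad
\dot\varphi_n(s)=\sqrt2\,k_n^\alpha\sin\big(k_ns+\theta+\tfrac{\pi\alpha}2\big).
$$

\begin{lemma}\label{lem-u}
For $n\in\cN$ we have $\|u_n-\varphi_n\|_2+\|D^\alpha u_n-\dot\varphi_n\|_2\le C$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{CK}, since the Laplace transforms of $\Upsilon_j$ are square
integrable. Take $\omega\in C_c^\infty(J)$, equal to $1$ on $[1,N-1]$, with
$|\omega|+|\omega'|\le C$. The Marchaud derivatives on the line satisfy
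$D_+^\alpha\varphi_n=\dot\varphi_n$ and $D_-^\alpha\dot\varphi_n=k_n^{2\alpha}\varphi_n$. Their
commutators with $\omega$ have kernels $O(|\omega(s)-\omega(s')|\,|s-s'|^{-1-\alpha})$, or equal
$\pm\omega'$ if $\alpha=1$. So they map bounded functions to functions of size
$(1+\operatorname{dist}(s,\{0,N\}))^{-\alpha}$, which are bounded in $L_2(\Real)$. For
$z=u_n-\omega\varphi_n$ we have $\|z\|_2\le C$ and hence
\begin{align*}
\|D^\alpha z\|_2^2&=(D^\alpha u_n-\omega\dot\varphi_n,D^\alpha z)+O(\|D^\alpha z\|_2)\\
&=\big((\rho_n^0/N)^{2\alpha}u_n-D_-^\alpha(\omega\dot\varphi_n),z\big)+O(\|D^\alpha z\|_2)
=O(1+\|D^\alpha z\|_2).
\end{align*}
Thus $\|D^\alpha z\|_2\le C$, which gives the second bound.
\end{proof}

\begin{lemma}\label{lem-M}
For $m,n\in\cN$,
\begin{align*}
(\fb-\fb_0)(u_m,u_n)&\approx-\int_JW_1(s)\cos\big((k_m+k_n)s+2\theta\big)ds,\\
(\fa-\fa_0)(u_m,u_n)&\approx-(k_mk_n)^\alpha\int_JP_1(s)\cos\big((k_m+k_n)s+2\theta+\pi\alpha\big)ds .
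\end{align*}
\end{lemma}

\begin{proof}
The term with $\hat q$ is negligible. By Lemmas \ref{lem-L} and \ref{lem-u}, so is any term
which contains two of the operators $\hat p-1$, $\hat w-1$, $\cK$, or one of them together with a
difference $u_n-\varphi_n$ or $D^\alpha u_n-\dot\varphi_n$. Indeed, each such term is an inner
product of vectors with norms $O(\delta)$ and $O(1)$. Hence
\begin{equation}\label{first}
\begin{aligned}
(\fb-\fb_0)(u_m,u_n)&\simeq((\hat w-1)\varphi_m,\varphi_n),\\
(\fa-\fa_0)(u_m,u_n)&\simeq((\hat p-1)\dot\varphi_m,\dot\varphi_n)
+(\cK\varphi_n,\dot\varphi_m)+(\cK\varphi_m,\dot\varphi_n).
\end{aligned}
\end{equation}
Below $k=\pm k_n$, $l=\pm k_m$ and $\xi=k+l$.

\smallskip
{\em The local terms.} The remainders in \eqref{hat} have $L_1$-norms $O(\delta^2)$ and
contribute negligibly. A change of variables gives
$$
\int_J\big(W_1(s)-W_1(s+\zeta)\big)e^{i\xi s}ds
=\int_JW_1(s+\zeta)e^{i\xi s}\Big(\zeta'e^{i\xi\zeta}+i\xi\zeta\int_0^1e^{i\tau\xi\zeta}d\tau\Big)ds\simeq0 .
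$$
Next, $\varphi_m\varphi_n=\cos((k_m-k_n)s)-\cos((k_m+k_n)s+2\theta)$. Since $W_1=(W*\chi_1)'$,
integration by parts, \eqref{est1} and \eqref{bessel} show that the integral of $W_1$ against
the first cosine is $\approx0$. The term with $\hat p-1$ is treated in the same way. It remains
to show that the sum of the last two terms in \eqref{first} is $\approx0$.

\smallskip
{\em Linearization of $\cK$.} Let $I(k,l)=(\cK e^{ik\cdot},e^{il\cdot})$. We claim that
\begin{equation}\label{I}
I(k,l)\simeq(ik)^\alpha\sum_{j\ge1}(ik)^{-j}\int_Jg_j^{(j)}(s)e^{i\xi s}ds,\qquad
g_j=\binom\alpha j\Big(\beta-\frac{1+\alpha}{j+1}\wt L\Big).
\end{equation}
For $\alpha=1$ this is immediate from \eqref{est2}. Let $\alpha<1$. We use repeatedly that a
kernel with norm $O(\delta)$ in $L_1(ds\,ds')$ contributes negligibly. The linear part of
$\kappa$ is
$$
\kappa_1=\beta(s')-\beta(s)-(1+\alpha)\mathcal E_1,\qquad
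\mathcal E_1=\frac1t\int_{s'}^s\big(\Lambda(y)-\Lambda(s)\big)dy .
$$
It satisfies $|\kappa_1|\le C\Omega$ and $|\kappa-\kappa_1|\le C\Omega^2$. With
$h=(1+\alpha)\Lambda'-\beta'=O(Z)$, differentiation at fixed $s'$ gives
$$
\partial_s\kappa=(1+\kappa)\Big(h(s)+\frac{1+\alpha}t\big(1-\mathcal E^{-1}\big)\Big),\qquad
\partial_s\kappa_1=h(s)+\frac{1+\alpha}t\mathcal E_1,
$$
and therefore $\partial_s(\kappa-\kappa_1)=h(s)\kappa+O(\Omega^2/t)$. Split $t^{-1-\alpha}$
smoothly into a near part, supported in $t\le2$, and a far part, supported in $t\ge1$. We make
three replacements in \eqref{K}.

First, replace $\kappa$ by $\kappa_1$. The near part of the error has $L_1$-norm $O(\delta^2)$ by
\eqref{Om}. In the far part integrate $e^{ils}$ by parts in $s$. The boundary term at $s=N$ has
norm at most $CZ(N)$ in $L_1(ds')$. The new kernel is supported in $t\ge1$ and bounded by
$$
CZ(s)\,\Omega\, t^{-1-\alpha}+C\,\Omega^2t^{-2-\alpha},
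$$
so its $L_1$-norm is $O(\delta^2)$, again by \eqref{Om}.

Second, extend the integration to $s'<0$. The added near part involves only $s\le2$ and has
$L_1$-norm $O(\delta)$. In the added far part integrate by parts in $s$ once more. The boundary
terms are bounded in $L_1(ds')$ by $CZ(0)+CZ(N)$. The new kernel is bounded by
$CZ(s)t^{-1-\alpha}+C\Omega t^{-2-\alpha}$ and supported in $t\ge\max(s,1)$. Its $L_1$-norm is at
most $C\int_JZ(s)(1+s)^{-\alpha}ds\le C\delta$.

Third, replace $\Lambda$ by $\wt L$ in $\kappa_1$. By \eqref{est2} and periodicity, the error has
$L_1$-norm at most $C\delta^2\int_0^\infty\min(t,1)t^{-1-\alpha}dt$.

Now $\beta$ and $\wt L$ are trigonometric polynomials with frequencies
$y\in[-\frac12,\frac12]$, and for such $y$,
$$
\frac1{\Gamma(-\alpha)}\int_0^\infty\frac{e^{-iyt}-1}{t^{1+\alpha}}e^{-ikt}dt
=(i(k+y))^\alpha-(ik)^\alpha=(ik)^\alpha\sum_{j\ge1}\binom\alpha j\Big(\frac yk\Big)^j .
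$$
Apply this to each harmonic of $\beta$. For $\wt L$, replace $y$ by $\tau y$ and integrate over
$\tau\in(0,1)$. This proves \eqref{I}.

\smallskip
{\em Cancellation.} The sum of the last two terms in \eqref{first} is a fixed linear combination,
over the four choices of signs, of
$$
(il)^\alpha I(k,l)+(ik)^\alpha I(l,k)\simeq
(ik)^\alpha(il)^\alpha\sum_{j\ge1}\big((ik)^{-j}+(il)^{-j}\big)\int_Jg_j^{(j)}e^{i\xi s}ds .
$$
By \eqref{est1} and Bernstein's inequality,
$\|g_j^{(d)}\|_2+\|g_j^{(d)}\|_\infty\le C2^{-d}\delta$ for all $j,d\ge1$.

If $k$ and $l$ have the same sign, then $\|\xi^{-1}\|_*\le\frac12$, because
$(k_m+k_n)^{-1}=\int_0^\infty e^{-k_mt}e^{-k_nt}dt$. Repeated integration by parts turns the
sum into a geometrically convergent series of boundary terms, which is negligible.

If the signs are opposite, then $\xi=\pm(k_m-k_n)$. The term $j=1$ contains the factor
$(ik)^{-1}+(il)^{-1}=\xi/(ikl)$. For $j\ge2$ one integration by parts produces the factor $\xi$
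and negligible boundary terms. By \eqref{bessel} the sum is $\approx0$.
\end{proof}

\subsection{Reduction to a Dirac operator}

Let $\cH$ be the space $H_0^\alpha(J)$ with the inner product $\fa_0+\fb_0$. It has the
orthonormal basis
$$
e_n=(b_n/N)^{1/2}u_n,\qquad b_n=\big(1+(\rho_n^0/N)^{2\alpha}\big)^{-1}.
$$
Since $\sum_nb_n\le CN$, we have $\|u\|_\infty\le C\|u\|_\cH$. For $N\le j\le6N$ put
$\xi_j=(\pi j+2c)/N$ and
\begin{equation}\label{gamma}
\gamma_j=\frac{\xi_j}{4\alpha}\,\Re\int_J\big(W_1(s)-e^{i\pi\alpha}P_1(s)\big)e^{i(\xi_js+2\theta)}ds,
\end{equation}
and let $\gamma_j=0$ for all other integers $j$. By Bessel's inequality
$\|\gamma\|_2\le C\delta\sqrt N$.

\begin{lemma}\label{lem-NF}
There are operators $A_0$, $K$ and $U$ in $\cH$ with the following properties. The operator
$A_0$ is bounded and diagonal, with nondecreasing entries, equal to $k_n$ for $n\in\cN$. The
operators $K$ and $U-1$ are small, $K$ is compact and self-adjoint, and
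\begin{equation}\label{NF}
NK_{mn}\simeq\gamma_{m+n}.
\end{equation}
The operator $A=A_0+K$ has an orthonormal eigenbasis $v_n$ with nondecreasing eigenvalues
$a_n$, and for $N\le n\le2N$,
\begin{equation}\label{back}
\rho_n=Na_n,\qquad f_n(\phi/N)=M\sqrt{N(1+a_n^{2\alpha})}\;Uv_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $1+X$ and $B_0+Y$ be the operators of the forms $\fa+\fb$ and $\fb$ in $\cH$, where
$B_0=\operatorname{diag}(b_n)$. For $n\in\cN$, the functions $u_n$ are bounded and $D^\alpha u_n$
are bounded in $L_2+L_\infty$. So Lemma \ref{lem-L} shows that $X$ and $Y$ are small. The
compact positive operator
$$
B=(1+X)^{-1/2}(B_0+Y)(1+X)^{-1/2}
$$
has the eigenvalues $(1+N^{-2\alpha}\lambda_n)^{-1}$. Since $(1+X)^{-1/2}=1-\frac12X+XRX$ with
a bounded $R$, we have $B-B_0=Y-\frac12(XB_0+B_0X)$ up to quadratic terms.

Fix $\Theta\in C_c^\infty(\Real)$, strictly decreasing on $[0,2]$, such that
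$\Theta((1+k^{2\alpha})^{-1})=k$ for $1\le k\le10$. Write $\Theta$ as a Fourier integral and
apply Duhamel's formula to $e^{itB}$ twice. The second order remainder is an absolutely
convergent integral of quadratic terms. It follows that $K_1=\Theta(B)-\Theta(B_0)$ is small and
$$
N(K_1)_{mn}\simeq\frac{\Theta(b_m)-\Theta(b_n)}{b_m-b_n}\sqrt{b_mb_n}\,
\Big(\Delta\fb-\frac{b_m+b_n}2(\Delta\fa+\Delta\fb)\Big),
$$
where $\Delta\fa$ and $\Delta\fb$ are the matrices in Lemma \ref{lem-M}, and the quotient is
$\Theta'(b_n)$ on the diagonal.

The entries of $\Delta\fa$ and $\Delta\fb$ are $O(\delta\sqrt N)$, and
$\rho_n^0/N=k_n+O(N^{-2})$. So, with a negligible error, their coefficients are smooth functions
of $(k_m,k_n)$. In front of the Hankel matrices of Lemma \ref{lem-M} we can replace both
arguments by $k=(k_m+k_n)/2$, with a removable error. The right hand side then becomes
$(\Delta\fa-k^{2\alpha}\Delta\fb)/(2\alpha k^{2\alpha-1})$, and we obtain
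$N(K_1)_{mn}\approx\gamma_{m+n}$.

Let $A_0$ be $\Theta(B_0)$ with the entries $\rho_n^0/N$, $n\in\cN$, replaced by $k_n$, and
absorb the difference into $K_1$. Taking real symmetric parts, we can write
$$
N(K_1)_{mn}\simeq\gamma_{m+n}+N(k_m-k_n)S_{mn},
$$
where $S$ is real, antisymmetric, supported on $\cN\times\cN$, and has rows of norm at most
$C\delta N^{-1/2}$. Then $\|S\|_\Sh\le C\delta$, so $S$ is small. Up to quadratic terms,
$A=e^S\Theta(B)e^{-S}$ equals $A_0+K_1+[S,A_0]$, and $[S,A_0]_{mn}=(k_n-k_m)S_{mn}$. This proves
\eqref{NF}. Finally, put $U=(1+X)^{-1/2}e^{-S}$. For $N\le n\le 2N$ we have
$|a_n-k_n|\le C\delta$, so that $a_n=\rho_n/N$ and $\fb(Uv_n,Uv_n)=(1+a_n^{2\alpha})^{-1}$. This
gives \eqref{back}.
\end{proof}

In the next lemma $A_0$ is either the operator just constructed, perturbed by compact operators,
or $\operatorname{diag}(k_n)$ in $\ell_2(\mathbb Z)$. The perturbed eigenvalues are labelled in
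nondecreasing order, by continuity from the zero perturbation. Let $E$ be the coordinate
projection onto $\cN$, and $E^\perp=1-E$.

\begin{lemma}\label{lem-C}
Let $A^j=A_0+K^j$, $j=0,1$, where $K^j$ are small and self-adjoint and $NK^0\simeq NK^1$. Then
their eigenvalues $a_n^j$ and unitary groups satisfy
$$
\sum_{n=N}^{2N}|a_n^0-a_n^1|\le C\delta,\qquad
\sum_{n=N}^{2N}\big\|(e^{itA^0}-e^{itA^1})e_n\big\|^2\le CN\delta,\quad|t|\le N .
$$
\end{lemma}

\begin{proof}
Put $\Delta=K^1-K^0$, $K^\tau=K^0+\tau\Delta$ and $A^\tau=A_0+K^\tau$ for $\tau\in[0,1]$. Let
$\Pi_\tau$ be the spectral projection of $A^\tau$ for $[2,8]$. It has finite rank. The entries
of $A_0$ outside $\cN$ are separated from this interval. Hence an eigenvector $v$ of $A^\tau$
with eigenvalue in $[2,8]$ satisfies
\begin{equation}\label{tail}
\|E^\perp v\|\le C\|K^\tau Ev\| .
\end{equation}
Summation gives $\|E^\perp\Pi_\tau\|_\Sh\le C\|K^\tau E\|_\Sh\le C\delta$. Also
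$\|E\Delta E\|_\Sa\le C\delta$ and $\|\Delta E\|_\Sh\le C\delta$. Inserting $E+E^\perp$ on both
sides of $\Delta$, we find
$$
\|\Pi_\sigma\Delta\Pi_\tau\|_\Sa\le C\delta,\qquad\sigma,\tau\in[0,1].
$$
The eigenvalues $a_n^\tau$, $N\le n\le2N$, stay in $[2,8]$ and are piecewise analytic in $\tau$.
Their derivatives are diagonal entries of $\Pi_\tau\Delta\Pi_\tau$ in an orthonormal system.
This proves the first estimate.

Let $E_0$ be the coordinate projection onto $N\le n\le2N$ and $R=1-e^{-itA^0}e^{itA^1}$. The
second sum equals $2\Re\operatorname{tr}E_0RE_0$. For these $n$ we have
$\|(1-\Pi_j)e_n\|\le C\|(A^j-k_n)e_n\|=C\|K^je_n\|$, so $\|(1-\Pi_j)E_0\|_\Sh\le C\delta$. Thus
replacing $R$ by $\Pi_0R\Pi_1$ changes the trace by at most $C\delta\sqrt N$. By Duhamel's formula,
$\|\Pi_0R\Pi_1\|_\Sa\le|t|\,\|\Pi_0\Delta\Pi_1\|_\Sa\le CN\delta$.
\end{proof}

Consider in $\ell_2(\mathbb Z)$ the operators
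$$
\cD_0=\operatorname{diag}(\pi n),\qquad G=(\gamma_{m+n}),\qquad\cD=\cD_0+G,
$$
and let $\mu_n$ be the eigenvalues of $\cD$. Since $\|G\|\le\|\gamma\|_1\le CN\delta$ and
$\|Ge_n\|=\|\gamma\|_2$, the operator $G/N$ is small. Apply Lemma \ref{lem-C} to $K$ and $EGE/N$
in $\cH$, and then to $EGE/N$ and $G/N$ in $\ell_2(\mathbb Z)$. The two intermediate operators
are block diagonal and have the same block on $\cN$. We obtain
\begin{gather}
\sum_{n=N}^{2N}|\rho_n-c-\mu_n|\le CN\delta,\label{R1}\\
\sum_{n=N}^{2N}\big\|e^{itNA}e_n-e^{it\nu_n}e_n\big\|^2
\le CN\delta+C\big\|e^{it\cD}-e^{it\cD_0}\big\|_\Sh^2,\qquad|t|\le1.\label{R2}
\end{gather}
Relation \eqref{NF}, and hence these bounds, remain true if $\gamma$ is changed on $[N,6N]$ by a
real sequence of $\ell_2$-norm $O(\delta)$.

\subsection{Structure of the Dirac operator}

The norm of $G$ can be much larger than the spacing of the eigenvalues. Nevertheless, only about
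$\|\gamma\|_2^2$ eigenpairs are affected.

\begin{lemma}\label{lem-D}
For any real finitely supported sequence $\gamma$, and with an absolute constant $C$,
$$
\sum_{n\in\mathbb Z}\min\big(1,|\mu_n-\pi n|^3\big)\le C\|\gamma\|_2^2,\qquad
\big\|e^{it\cD}-e^{it\cD_0}\big\|_\Sh^2\le2|t|\,\|\gamma\|_2^2,\quad|t|<1 .
$$
\end{lemma}

\begin{proof}
Identify $e_n$ with $e^{i\pi nx}/\sqrt2\in L_2(-1,1)$. Then $\cD u(x)=-iu'(x)+V(x)u(-x)$ with
periodic boundary conditions, where $V=\sum_j\gamma_je^{i\pi jx}$. Note that
$V(-x)=\overline{V(x)}$ and $\int_0^1|V|^2=\|\gamma\|_2^2$. For $y_1(x)=u(x)$ and $y_2(x)=u(-x)$,
the equation $\cD u=zu$ becomes the Dirac system
$$
y_1'=izy_1-iVy_2,\qquad y_2'=-izy_2+i\overline Vy_1,\qquad y_1=y_2\ \text{ at }x=0,1 .
$$
Write the solution with initial value $(0,1)$ as $e^{-izx}(b,a)$. Then $b'=2izb-iVa$,
$a'=i\overline Vb$, and $(|a|^2-|b|^2)'=4|b|^2\Im z$. So $|a|\ge1$ for $\Im z\ge0$, and
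$F(z)=\log a(1,z)$, with the branch continuous in $x$, is analytic there with $\Re F\ge0$. The
integral equation
$$
a(x)=1+\int_0^x\overline{V(x_1)}\int_0^{x_1}e^{2iz(x_1-x_2)}V(x_2)a(x_2)\,dx_2\,dx_1
$$
shows that $yF(iy)\to\frac12\|\gamma\|_2^2$ as $y\to+\infty$. The Herglotz representation of the
nonnegative harmonic function
$$
h=\Re\frac F{1+F}=\frac{\Re F+|F|^2}{|1+F|^2}
$$
therefore gives $\int_\Real h(z)dz\le\frac\pi2\|\gamma\|_2^2$.

For real $z$, the solution with initial value $(1,1)$ has
$y_1=\overline{y_2}=e^{izx}\overline a+e^{-izx}b$. The continuous argument $\vartheta$ of $y_1$
obeys $\vartheta'=z-\Re(Ve^{-2i\vartheta})$. So its value $\vartheta(z)$ at $x=1$ is strictly
increasing in $z$, and $\vartheta(\mu_n)=\pi n$ by continuity in $\gamma$. Moreover,
$$
|\vartheta(z)-z|\le|\Im F|+\arcsin|b/a|,\qquad|b/a|^2=1-e^{-2\Re F}\le2\Re F,
$$
whence $\min(1,|\vartheta(z)-z|^2)\le Ch(z)$. By monotonicity, $|\vartheta(z)-z|\ge|z-\pi n|$
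for $z$ between $\pi n$ and $\mu_n$. Integrate over the part of this interval within distance
$1$ of $\pi n$ and sum over $n$. This gives the first estimate.

For the second one let $0<t<1$ and expand $\mathcal U_\gamma=e^{it\cD_0}e^{-it\cD}$ into the
Dyson series of the operators
$$
G(\tau)=e^{i\tau\cD_0}Ge^{-i\tau\cD_0},\qquad G(\tau)u(x)=V(x+\tau)u(-x-2\tau).
$$
Only even terms remain in $\frac12(\mathcal U_\gamma+\mathcal U_{-\gamma})$. For
$t>t_1>\dots>t_{2j}>0$, the product $G(t_1)\cdots G(t_{2j})$ is the translation by
$\sigma=2\sum_l(t_{2l-1}-t_{2l})\in(0,2t)$, followed by multiplication by a function bounded by
$\|V\|_\infty^{2j}$. The image of the Lebesgue measure of the simplex under $\sigma$ has density
at most $\sigma^{j-1}/((j-1)!\,j!)$. Consequently,
$$
1-\tfrac12\big\langle(\mathcal U_\gamma+\mathcal U_{-\gamma})e_n,e_n\big\rangle
=\int_0^{2t}g(\sigma)e^{i\pi n\sigma}d\sigma,
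$$
where $g$ is bounded and does not depend on $n$. Only $j=1$ contributes to $g(0+)$. Since
$G(\tau)^2=|V(x+\tau)|^2$, we get $g(0+)=\frac t2\|\gamma\|_2^2$. By Fej\'er's theorem on the
circle of length $2$, the right hand side is Ces\`aro summable over $n$ to $g(0+)$. The numbers
$1-\Re\langle\mathcal U_{\pm\gamma}e_n,e_n\rangle=\frac12\|(\mathcal U_{\pm\gamma}-1)e_n\|^2$
are nonnegative, and therefore
$$
\|\mathcal U_\gamma-1\|_\Sh^2+\|\mathcal U_{-\gamma}-1\|_\Sh^2=2t\|\gamma\|_2^2 .
$$
Taking adjoints covers the opposite sign of $t$.
\end{proof}

\subsection{Asymptotic analysis}

In this subsection $N\to\infty$ and $\delta\to0$. The functions $F_n(s/N)$, $n\in\cN$, are
uniformly bounded and uniformly equicontinuous on $J$, and
$$
\wt f_n(\phi(s)/N)=e^{-(L+W)(s+\zeta)/2}F_n\big((s+\zeta)/N\big).
$$
Hence \eqref{CK}, \eqref{est1} and \eqref{est2} imply
\begin{equation}\label{wkb}
\max_{n\in\cN}\big\|\wt f_n(\phi/N)-Mu_n\big\|_\infty\to0 .
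\end{equation}

\subsubsection{Eigenvalues}
Since $\|\gamma\|_2^2\le CN\delta^2$, estimate \eqref{R1} and Lemma \ref{lem-D} show that
\begin{equation}\label{good}
|\rho_n-\nu_n|\le\delta^{1/2}
\end{equation}
for all but at most $CN\delta^{1/2}$ indices $n\in[N,2N]$.

\subsubsection{Eigenfunctions}
By Lemma \ref{lem-D}, the right hand side of \eqref{R2} is at most $CN\delta$. Expand $e_n$ in
the basis $(v_m)$ and integrate over $t\in(0,1)$ to get
$$
\sum_{n=N}^{2N}\sum_m|\langle e_n,v_m\rangle|^2\min\big(1,|Na_m-\nu_n|^2\big)\le CN\delta .
$$
If $N<n<2N$ and \eqref{good} holds at $n\pm1$, then $|Na_m-\nu_n|\ge1$ for all $m\ne n$. So, with
a suitable sign, $\|v_n-e_n\|_\cH^2\le\delta^{1/2}$ for all but $CN\delta^{1/2}$ indices. For the
remaining $n$, \eqref{back} gives $\|f_n(\phi/N)-Mu_n\|_2=o(\sqrt N)$ uniformly. By \eqref{wkb}
this means that $\|f_n-\wt f_n\|_{L_2(0,1)}\to0$. Letting $N$ run through the powers of $2$ and
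discarding the exceptional indices, we obtain (a).

\subsubsection{Sobolev coefficients}
When $\gamma$ itself is small, no exceptions occur.

\begin{lemma}\label{lem-G}
Let $2\le r'<\infty$. If $\tau=\|\gamma\|_{r'}+\delta\log N$ is small enough, then for all
$N\le n\le2N$, with a suitable sign of $v_n$,
$$
|\rho_n-\nu_n-\gamma_{2n}|\le C(\tau^2+\delta),\qquad\sqrt N\,\|Uv_n-e_n\|_\infty\le C\tau .
$$
Here the constants depend also on $r'$.
\end{lemma}

\begin{proof}
Let $v=\sum_mx_me_m$ be a unit eigenvector of $A_0+tK$, $0\le t\le1$, with eigenvalue
$a\in[2,8]$. Put $\Sigma=\sum_{m\in\cN}|x_m|$. By \eqref{tail},
$\|E^\perp v\|\le C\delta N^{-1/2}\Sigma$, so $\Sigma>0$. Together with \eqref{NF} this gives
\begin{equation}\label{ger}
N(a-k_m)x_m=t\sum_{l\in\cN}\gamma_{m+l}x_l+O(\delta\Sigma),\qquad m\in\cN .
\end{equation}
Let $k_j$ be a point nearest to $a$, so that $N|a-k_m|\ge|m-j|$. Divide by $|m-j|$ and sum over
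$m\ne j$. By H\"older's inequality, $\Sigma-|x_j|\le C\tau\Sigma$, and hence $\Sigma\le2|x_j|$.
Now \eqref{ger} with $m=j$ yields $N(a-k_j)=t\gamma_{2j}+O(\tau^2+\delta)$.

The $n$-th eigenvalue is continuous in $t$ and equals $k_n$ at $t=0$. So for it $j=n$ for all
$t$, which proves the first bound. The second follows from $x_n=1+O(\tau)$,
$\Sigma-|x_n|\le C\tau$, $\|e_m\|_\infty\le CN^{-1/2}$, and
$$
\|E^\perp v\|_\cH+\|(U-1)v\|_\cH\le C\delta N^{-1/2}. \qedhere
$$
\end{proof}

To prove (b) we can assume $r\le2$. Let $r'$ be the conjugate exponent. The function
$\mathsf W(y)=W(Ny)$ does not depend on $N$ and is locally in $W^{1,r}$. Since $\int\chi_1=0$,
$$
NW_1(Ny)=\int\chi_1(t)\,\mathsf W'(y-t/N)\,dt\to0\quad\text{in }L_r(0,1),
$$
and the same is true for $P_1$. By \eqref{gamma} and the Hausdorff-Young inequality,
$\|\gamma\|_{r'}\to0$. Also $\delta\log N\to0$. Thus (b) follows from Lemma \ref{lem-G},
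\eqref{back} and \eqref{wkb}.

\subsection{Sharpness}

Let $p=1$ and $q=0$. All the constants above are uniform over $\mathcal W_\eta$. Smooth weights
$w_0$, for which the supremum norm and the H\"older seminorm of $\log w_0$ are less than $1$,
are dense in $\mathcal W_\eta$. Fix such a weight, let $\psi_0$ be its Liouville variable, and
put $\mathsf W_0=\log w_0\circ\psi_0^{-1}$. Let $\epsilon>0$ be a small constant, depending only
on $\alpha$. Take $h=\epsilon N^{-1/2}$ if $\eta=\frac12$, and $h=\epsilon N^{-1}$ if
$\frac12<\eta<1$. Define
$$
\mathsf W(y)=\mathsf W_0(y)+h\cos\big((3\pi N+2c)y+2\theta\big),\qquad
\psi^{-1}(y)=\frac{\int_0^ye^{-\mathsf W/(2\alpha)}}{\int_0^1e^{-\mathsf W/(2\alpha)}},\qquad
w=e^{\mathsf W\circ\psi}.
$$
Then $\psi$ is the Liouville variable of $w$. As $N\to\infty$, we have $w\to w_0$ uniformly and
$\mathsf W_0\circ\psi\to\log w_0$ in $C^1$.

The increments of the added term are at most $Ch\min(1,N|x-y|)$. Its $\eta$-H\"older quotient is
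therefore at most $C\epsilon$, and tends to zero on $|x-y|\ge N^{-1/2}$. On the complementary set
the quotient of $\mathsf W_0\circ\psi$ tends to zero. Hence $w\in\mathcal W_\eta$ for large $N$.

In \eqref{delta} we can take $\delta=Ch\sqrt N+o(1/\log N)$. The sequence \eqref{gamma} is linear
in $\mathsf W$. The contribution of $\mathsf W_0$ tends to zero in $\ell_2$, as in the proof of
(b). The frequency $\xi_{3N}$ of the cosine lies outside the spectrum of $\chi$. So the
convolution of $\chi$ with its even periodic extension decays rapidly away from the ends of $J$,
and has norm $O(h)$ in $L_1(J)$. By orthogonality,
\begin{equation}\label{hump}
\big\|\gamma-g1_{\{3N\}}\big\|_2\le Ch\sqrt N+o(1),\qquad g=\frac{3\pi}{8\alpha}hN .
\end{equation}

Suppose $\eta>\frac12$. Take $N$ even and $n=3N/2$. Lemma \ref{lem-G} with $r'=2$ gives
$$
T\rho_n-\nu_n\ge g-C\epsilon^2-o(1)>\epsilon/2 .
$$
Both $T$ and the eigenvalues depend continuously on $w$ in the uniform metric. So for each $n_0$,
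the weights with $T\rho_n-\nu_n>\epsilon/2$ for some $n\ge n_0$ form an open dense subset of
$\mathcal W_\eta$. Baire's theorem gives the second assertion of (c).

Suppose $\eta=\frac12$ and take $N$ odd. We can use $\delta=C\epsilon$, and then by \eqref{hump}
estimate \eqref{R1} holds with $\gamma=g1_{\{3N\}}$. The corresponding operator $\cD$ splits into
$2\times2$ blocks on the pairs $\{n,3N-n\}$. For $d=n-3N/2\ge2g$,
$$
\mu_n-\pi n=\sqrt{\pi^2d^2+g^2}-\pi d\ge\frac{\epsilon^2N}{7d}.
$$
Fix $m\in\mathbb N$ and $\sigma\in(0,\frac14)$. Assume that $|T\rho_n-\nu_n|>m$ for at most
$\sigma N$ indices in $[N,2N]$. Sum the last inequality over the other indices with
$d\ge\sigma N$ and apply \eqref{R1}. We get
$$
\frac{\epsilon^2N}7\Big(\log\frac1{4\sigma}-o(1)\Big)\le(m+C)N .
$$
This is false for large $N$ if $\sigma=\sigma(m)$ is small enough, and $\sigma(m)$ does not depend
on $w_0$. Hence for all $m$ and $N_0$, the weights such that
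$$
\#\big\{n\in[N,2N]:|T\rho_n-\nu_n|>m\big\}>\sigma(m)N\quad\text{for some }N\ge N_0
$$
form an open dense subset of $\mathcal W_{1/2}$. For $w$ in the intersection of these subsets, each
set $\{n:|T\rho_n-\nu_n|>m\}$ has positive upper density, and so it meets every set of density one.
This completes the proof of Theorem \ref{thm}. \qed

\subsection{The fractional Laplacian}\label{sec-lap}

Let us justify comment d). The quadratic form of $(-\Delta)^\alpha$ is
$\int_0^\infty|D^\alpha f|^2$, with $f$ extended by zero. Thus $p=1$, and the integrals which
involve $D^\alpha$ and $\cK$ now extend over $(0,\infty)$. In the analysis of the eigenvalues,
\eqref{CK} entered only through the bounds
$$
\rho_n^0=\nu_n+O(n^{-1}),\qquad\|f_n^0\|_\infty\le C,\qquad
\big\|f_n^0-\sqrt2\sin(\nu_nx+\theta)\big\|_{L_2}\le Cn^{-1/2}.
$$
With $c=-\frac\pi2(1-\alpha)$ they are provided by \cite[Theorem 1, Propositions 1 and 2]{Kw12}.
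The proof of Lemma \ref{lem-u} shows that $\|D^\alpha u_n\|_{L_2(N,\infty)}\le C$. Next,
$|\cK u_n|\le CZ$ on $(N,2N)$ and $|\cK u_n(s)|\le CNs^{-1-\alpha}$ for $s>2N$, so that
$\|\cK u_n\|_{L_2(N,\infty)}\le C\delta$. The bounds for $\cK$ and $\hat p-1$ as operators on $L_2$
hold on the half-line. Hence $X$ remains small, the additional terms in Lemma \ref{lem-M} are
negligible, and the rest of the argument is unchanged.

\section{Conclusions}

Sharp spectral asymptotics in a fractional Sturm-Liouville problem do not depend on its convolution
structure. Once they are known for constant coefficients, they extend to variable ones, for all
eigenpairs under a Sobolev condition and for almost all of them down to the threshold of zero
quadratic variation. The order $\alpha$ enters through the Liouville variable, the boundary terms and
the potential of an auxiliary Dirac system, but it does not affect the threshold. Orders outside
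$(\frac12,1]$ are not covered by the present proof. It also remains to describe the fluctuations of
the eigenvalues at the threshold, for instance when $\log w$ is a Brownian path.

\end{document}
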